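\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\ra}{\rangle}
\newcommand{\la}{\langle}
\newcommand{\ep}{\epsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\sB}{\mathsf{B}}

\begin{document}

\title{XXZ eigenstates at roots of unity as Gaudin eigenvectors\\ of the $sl_2$ loop algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the eigenvectors of the XXZ transfer matrix become eigenvectors of a Gaudin model when $q$ tends to a root of unity $q_0$. Here $\Delta=(q+q^{-1})/2$, the number $q_0^2$ has any order $N\ge2$, and we work in the sectors $q_0^{2S^Z}=1$, where the $sl_2$ loop algebra acts. A regular Bethe state $\Omega$ is a highest weight vector, and we show this with no isolation hypothesis. A Bethe state in which further roots approach $m$ complete $N$-strings in general position converges to $X^-(z_1)\cdots X^-(z_m)\Omega$, where $X^-$ is the lowering current. The string centres $z_k$ solve the Bethe equations of the trigonometric Gaudin model whose sites are the evaluation parameters of $\Omega$, and we also prove a converse. Finally, we show that the Gaudin transfer matrix of the loop algebra is the second-order term, in $q-q_0$, of a ratio of fused XXZ transfer matrices. This operator identity applies to all eigenvectors, whether or not their Bethe roots are regular.
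\end{abstract}

\section{Introduction}

We consider the periodic XXZ spin chain on $L$ sites,
\begin{equation}
H_{XXZ}=-J\sum_{j=1}^{L}\left(\sigma_j^X\sigma_{j+1}^X+\sigma_j^Y\sigma_{j+1}^Y+\Delta\,\sigma_j^Z\sigma_{j+1}^Z\right),\qquad \Delta=\frac{q+q^{-1}}2 .
\end{equation}
Let $\omega=q_0^2$ be a primitive $N$th root of unity, $N\ge2$. At $q=q_0$ the chain has an $sl_2$ loop algebra symmetry in the sectors with $q_0^{2S^Z}=1$ \cite{DFM,D07}, and many levels merge into multiplets. As $q\to q_0$, some Bethe roots tend to regular roots, while others form the complete $N$-strings found by Baxter \cite{Baxter,FM1}.

For states without strings the relation to the loop algebra is known. Deguchi \cite{D02} showed that regular Bethe states are annihilated by the two generators $S^{+(N)}$ and $T^{+(N)}$, and studied the Cartan generators for $N=2$. He later proved that these states are highest weight vectors and computed their highest weights, assuming that regular solutions of the Bethe equations are isolated \cite{D07}.

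Less is known about states with strings. By a formal expansion in $q-q_0$, Fabricius and McCoy \cite{FM2} derived equations for the string centres, and noted that the centres are not the evaluation parameters. They also constructed a string creation operator and conjectured that it is proportional to a current of the loop algebra \cite{Odyssey}. Tarasov \cite{Tarasov} extended the construction to inhomogeneous chains. More recent work studies the multiplets at $q=q_0$ through $Q$-operators \cite{MLP}, twisted sectors \cite{HGP} and Onsager symmetry \cite{VMY}. To our knowledge, the vectors of a multiplet that continue to eigenvectors at $q\neq q_0$ have not been characterized in terms of the loop algebra.

In this paper we show that they are eigenvectors of a Gaudin model. Let $\G(z)$ be the trigonometric Gaudin transfer matrix built from the loop algebra currents, and let $\tau_k$ be the fused XXZ transfer matrices. Our main result (Theorem \ref{th3}) is the operator identity
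\begin{equation}
\frac{\tau_{3N}(u)\,\tau_N(q^{2N}u)}{\tau_N(u)\,\tau_N(q^{4N}u)}=3+4N^4\ep^2\,\G(u^N)+O(\ep^3),\qquad q=q_0e^{\ep/2}.
\end{equation}
It holds for all $L$, all $N$ and all inhomogeneities. It implies that every limit of transfer matrix eigenvectors in these sectors is an eigenvector of $\G(z)$.

Two further theorems describe the limits explicitly. Theorem \ref{th1} proves the conjecture of \cite{Odyssey} on the current in these sectors. It also gives the highest weight theorem of \cite{D02,D07} without the isolation hypothesis. Theorem \ref{th2} identifies the limit of a Bethe state with $m$ strings as a Gaudin Bethe vector with $m$ roots, and shows conversely that Gaudin roots continue to XXZ Bethe roots. The highest weight vectors are the case $m=0$.

Our starting point is the method of \cite{D02}, in which $S^{+(N)}$ is applied to a Bethe vector at generic $q$. We carry out this calculation off shell, so that the string centres remain free variables.

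\section{$sl_2$ loop algebra and the Gaudin model}

\subsection{Generators on the spin chain}

We fix a square root of $q_0$, nonzero inhomogeneities $\xi_1,\dots,\xi_L$ and a complex number $\lambda$. Throughout the paper
\begin{equation}
q=q_0e^{\ep/2},\qquad p=q^2=\omega e^{\ep},\qquad \kappa=e^{N\lambda\ep/2}. \label{path}
\end{equation}
The twist $\kappa$ disappears at $\ep=0$, and $\lambda$ specifies the direction of approach. The periodic XXZ chain is the case $\lambda=0$, $\xi_j=1$.

With $K_j=q^{\sigma_j^Z/2}$ and $S^Z=\frac12\sum_j\sigma_j^Z$, put
\begin{align}
S^\pm&=\sum_jK_1\cdots K_{j-1}\,\sigma_j^\pm\,K_{j+1}^{-1}\cdots K_L^{-1},\nonumber\\
T^\pm&=\sum_j\xi_j^{\pm1}K_1^{-1}\cdots K_{j-1}^{-1}\,\sigma_j^\pm\,K_{j+1}\cdots K_L .
\end{align}
Let $c=q-q^{-1}$ and $[k]=(q^k-q^{-k})/c$. The divided powers $S^{\pm(k)}=(S^\pm)^k/[k]!$ and $T^{\pm(k)}=(T^\pm)^k/[k]!$ are Laurent polynomials in $q^{1/2}$.

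Let $\mathcal H_0$ be the sum of the sectors with $q_0^{2S^Z}=1$. These are the sectors A and B of \cite{D07}. We use the following result (\cite{DFM}; for inhomogeneous chains and sector B, \cite[\S4.4]{D07}). At $q=q_0$ the operators
\begin{equation}
x_0^+=S^{+(N)},\quad x_{-1}^+=T^{+(N)},\quad x_0^-=q_0^{N^2}S^{-(N)},\quad x_1^-=q_0^{N^2}T^{-(N)},\quad h_0=\tfrac2NS^Z \label{gens}
\end{equation}
generate a representation on $\mathcal H_0$ of the loop algebra
\begin{equation}
[x_j^+,x_k^-]=h_{j+k},\qquad [h_j,x_k^\pm]=\pm2x_{j+k}^\pm,\qquad [h_j,h_k]=[x_j^\pm,x_k^\pm]=0 .
\end{equation}
Our generators differ from those of \cite{D07} by a diagonal similarity transformation. A vector is \emph{highest weight} if all $x_k^+$ annihilate it and it is an eigenvector of all $h_k$.

\subsection{Currents and the Gaudin transfer matrix}

We introduce the currents
\begin{equation}
X^-(z)=\sum_{k\ge0}x_{-k}^-z^k,\qquad X^+(z)=\sum_{k\ge1}x_{-k}^+z^k,\qquad H(z)=\frac{h_0}2+\sum_{k\ge1}h_{-k}z^k .
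\end{equation}
They are rational functions of $z$, because $\pm\frac12\,{\rm ad}\,h_{-1}$ acts as an invertible shift on the finite-dimensional span of the operators $x_k^\pm$. For the same reason, the expansion of $H(z)$ at infinity is $-h_0/2-\sum_{k\ge1}h_kz^{-k}$. The trigonometric Gaudin transfer matrix is
\begin{equation}
\G(z)=\tfrac14\left(H(z)-\lambda\right)^2+\tfrac12\left(X^+(z)X^-(z)+X^-(z)X^+(z)\right).
\end{equation}

We recall its Bethe ansatz \cite{Gaudin,Sklyanin}. The loop algebra relations give
\begin{align}
[H(z),X^-(w)]&=\frac{z+w}{z-w}X^-(w)-\frac{2z}{z-w}X^-(z),\nonumber\\
[X^+(z),X^-(w)]&=\frac z{z-w}\left(H(z)-H(w)\right),\\
[\G(z),X^-(w)]&=X^-(w)\left(\frac{z+w}{2(z-w)}(H(z)-\lambda)+\frac14\right)-\frac z{z-w}X^-(z)(H(w)-\lambda).\nonumber
\end{align}
Let $\Omega$ be a highest weight vector with $H(z)\Omega=(r/2-zP'(z)/P(z))\Omega$, where $P$ is a polynomial of degree $r$. For $Z=\{z_1,\dots,z_m\}$ put
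\begin{gather}
g_k=\frac r2-\frac{z_kP'(z_k)}{P(z_k)}+\sum_{j\ne k}\frac{z_k+z_j}{z_k-z_j},\label{gk}\\
y(z)=\prod_k\Big(1-\frac z{z_k}\Big),\qquad \nu=\lambda+m-\frac r2,\qquad \zeta(z)=-z\frac d{dz}\log\frac{z^\nu P(z)}{y(z)^2}.\label{zeta}
\end{gather}
Commuting $\G(z)$ to the right, one finds
\begin{equation}
\Big(\G(z)-\tfrac14\zeta^2-\tfrac12z\zeta'\Big)\prod_kX^-(z_k)\,\Omega=-\sum_k\frac{z\,(g_k-\lambda)}{z-z_k}\,X^-(z)\prod_{j\ne k}X^-(z_j)\,\Omega. \label{Geig}
\end{equation}
The right-hand side vanishes under the \emph{Gaudin equations}
\begin{equation}
g_k=\lambda\qquad(k=1,\dots,m). \label{GE}
\end{equation}
These say that $z^{\nu-1}P/y^2$ has no residue at any $z_k$ (compare \cite{SV}).

\section{Bethe vectors at generic $q$}

\subsection{Monodromy matrix and Bethe equations}

We use a multiplicative spectral parameter and define
\begin{equation}
\mathcal L_j(u)=\begin{pmatrix}K_j^{-1}-\xi_juK_j&c\,\sigma_j^-\\ c\,\xi_ju\,\sigma_j^+&K_j-\xi_juK_j^{-1}\end{pmatrix},\qquad
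\mathcal L_L(u)\cdots\mathcal L_1(u)=\begin{pmatrix}A(u)&B(u)\\ uC(u)&D(u)\end{pmatrix}.
\end{equation}
The transfer matrices $\tau(u)=\kappa A(u)+\kappa^{-1}D(u)$ commute with each other, as do the $B(u)$ and the $C(u)$ \cite{KBI}. On the vector $|0\ra$ with all spins up, $A$ and $D$ have the eigenvalues
\begin{equation}
a(u)=q^{-L/2}\phi(qu),\qquad d(u)=q^{L/2}\phi(u/q),\qquad \phi(u)=\prod_j(1-\xi_ju).
\end{equation}
The operators $B$ and $C$ have degree at most $L-1$ in $u$, and
\begin{equation}
B(u)=c\,S^-+\dots-c\prod_j(-\xi_j)\,u^{L-1}\,T^-. \label{Bends}
\end{equation}

Let $f(u,v)=(q^{-1}u-qv)/(u-v)$. When a set appears as an argument of $a$, $d$ or $f$, we take the product over its elements. For a set $U=\{u_1,\dots,u_n\}$ of distinct nonzero numbers, put $|U\ra=\prod_jB(u_j)|0\ra$ and $\la U|=\la0|\prod_jC(u_j)$. The spin of $|U\ra$ is $s=L/2-n$. We also put
\begin{gather}
\alpha_j=a(u_j)f(u_j,U\setminus u_j),\qquad \delta_j=d(u_j)f(U\setminus u_j,u_j),\qquad \beta_j=\delta_j/\alpha_j,\\
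Q_U(u)=\prod_j\Big(1-\frac u{u_j}\Big),\qquad \chi_U(u)=\frac{\phi(qu)}{Q_U(u)Q_U(pu)} .
\end{gather}
For $J\subset U$ we write $\beta_J$ for the product of the $\beta_j$ over $J$. The definitions give
\begin{equation}
\frac{d(u)f(U,u)}{a(u)f(u,U)}=q^{2s}\,\frac{\chi_U(u/p)}{\chi_U(u)},\qquad
\beta_j=-q^{2s}\lim_{u\to u_j}\frac{\chi_U(u/p)}{\chi_U(u)}. \label{betachi}
\end{equation}

We call $U$ \emph{regular} if it satisfies the Bethe equations in the form
\begin{equation}
\delta_j=\kappa^2\alpha_j\neq0\qquad(j=1,\dots,n). \label{BE}
\end{equation}
In particular, no two elements of a regular set have ratio $p$. For regular $U$, the vectors $|U\ra$ and $\la U|$ are right and left eigenvectors of $\tau(u)$, unless they vanish \cite{KBI}. The eigenvalue is the polynomial $\Lambda$ defined by
\begin{equation}
\Lambda(u)Q_U(u)=\gamma^{-1}\phi(qu)Q_U(u/p)+\gamma\,\phi(u/q)Q_U(pu),\qquad \gamma=q^s/\kappa. \label{TQ}
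\end{equation}
Their pairing is given by the Gaudin--Korepin formula \cite{Korepin}:
\begin{equation}
\la U|U\ra=c^n\,a(U)\,d(U)\prod_{j\ne k}f(u_j,u_k)\;\det\left(\frac{\partial\log\beta_j}{\partial u_k}\right). \label{norm}
\end{equation}

\subsection{Divided powers acting on off-shell vectors}

The highest and lowest coefficients in $u$ of the standard formula for $C(u)|U\ra$ are (see \cite[\S III B]{D02})
\begin{equation}
S^+|U\ra=\sum_j\left(q^{s+1}\delta_j-q^{-s-1}\alpha_j\right)|U\setminus u_j\ra,\qquad
T^+|U\ra=\sum_j\frac{q^{-s-1}\delta_j-q^{s+1}\alpha_j}{u_j}\,|U\setminus u_j\ra. \label{one}
\end{equation}
We also need the classical identity
\begin{equation}
\sum_{J\subset I,\ |J|=j}f(J,I\setminus J)=\frac{[k]!}{[j]!\,[k-j]!},\qquad k=|I|. \label{mac}
\end{equation}
Its left-hand side is symmetric and homogeneous of degree zero, with at most simple poles on the diagonals. It is therefore constant, and it is evaluated at $|u_1|\ll\dots\ll|u_k|$.

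\begin{lemma}\label{lem1}
Suppose that all $\alpha_j\ne0$. For $I\subset U$ with $|I|=N$ define
\[
\Gamma_I=a(I)f(I,U\setminus I),\qquad F_I(\mu)=\sum_{J\subset I}(-1)^{N-|J|}\mu^{2|J|-N}\beta_J\,f(J,I\setminus J).
\]
With $\mu_\pm=q^{\pm(s+(N+1)/2)}$ we have
\begin{equation}
S^{+(N)}|U\ra=\sum_I\Gamma_IF_I(\mu_+)\,|U\setminus I\ra,\qquad
T^{+(N)}|U\ra=\sum_I\frac{\Gamma_IF_I(\mu_-)}{\prod_{u\in I}u}\,|U\setminus I\ra. \label{divided}
\end{equation}
\end{lemma}

\begin{proof}
We show by induction on $k$ that
\[
S^{+(k)}|U\ra=\sum(-1)^{|J'|}q^{(|J|-|J'|)(s+\frac{k+1}2)}\,d(J)\,a(J')\,f(J',J)f(J',W)f(W,J)\,|W\ra,
\]
where the sum is over the partitions $U=J\sqcup J'\sqcup W$ with $|J|+|J'|=k$. Apply (\ref{one}) to the formula for $k-1$. A given partition arises when the root removed last lies either in $J$ or in $J'$. Summing over this root by (\ref{mac}), we obtain the required term with its power of $q$ replaced by
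\[
q^{(|J|-|J'|)(s+\frac k2)}\left(q^{k/2}[\,|J|\,]+q^{-k/2}[\,|J'|\,]\right)=[k]\,q^{(|J|-|J'|)(s+\frac{k+1}2)} .
\]
This completes the induction. Now take $k=N$ and $I=J\cup J'$, and use
\[
d(J)f(J'\cup W,J)=\beta_J\,a(J)f(J,J'\cup W).
\]
For $T^+$ the calculation is the same, with the explicit powers of $q$ inverted.
\end{proof}

If every $\beta_j$ is replaced by $1$, then by (\ref{mac}) and the $q$-binomial theorem $F_I(\mu_\pm)$ becomes
\begin{equation}
F^0_\pm=\mu_\pm^N\prod_{k=1}^N\left(1-q^{\mp2(s+k)}\right). \label{F0}
\end{equation}
This is the on-shell factor found in \cite{D02}.

\section{Proof of the highest weight property and of the current formula}

\subsection{Bethe roots near complete strings}

Let $t=\{t_1,\dots,t_R\}$ be regular at $\ep=0$, with $q_0^{L-2R}=1$. Put $r=(L-2R)/N$, $Q=Q_t$ and
\begin{equation}
\psi(u)=\frac{\phi(q_0u)}{Q(u)Q(\omega u)},\qquad P(u^N)=\frac1N\sum_{l=0}^{N-1}\psi(\omega^lu),\qquad \Phi(u^N)=\prod_{l=0}^{N-1}\phi(q_0\omega^lu). \label{P}
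\end{equation}
The function $\psi$ has simple poles at $t_j$ and $t_j/\omega$. By (\ref{betachi}) and (\ref{BE}) their contributions to the sum cancel in pairs. Hence $P$ is a polynomial of degree $r$ with $P(0)=1$. It is the polynomial of Fabricius and McCoy \cite{Odyssey}.

A \emph{complete string} with centre $z\ne0$ is the set $\{u:u^N=z\}$. We call the pair $(t,Z)$ \emph{admissible} if $z_1,\dots,z_m$ are distinct and nonzero, differ from all $t_j^N$, and satisfy $P(z_k)\Phi(z_k)\ne0$.

To describe a deformed string $I=\{u_0,\dots,u_{N-1}\}$ we use coordinates $v$ and $\rho_0,\dots,\rho_{N-1}$:
\begin{equation}
u_0=v,\qquad u_{l+1}=p\,u_l\,e^{-\ep\rho_l},\qquad \sum_l\rho_l=N. \label{coord}
\end{equation}
Then $u_N=u_0$, and we read $l$ modulo $N$. At $\ep=0$ the string is complete, with centre $z=v^N$. The factor $f(u_{l+1},u_l)$ is $\ep\rho_l$ times a nonvanishing function. The following values, found in \cite{FM2}, play a special role:
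\begin{equation}
\rho_l^*(v)=\psi(\omega^lv)/P(v^N). \label{rho}
\end{equation}

Consider $U=t\cup I_1\cup\dots\cup I_m$ near an admissible pair, so that $s=N(r/2-m)$. In the next lemma $t$ may move off shell. The functions $\psi$, $P$ and $g_k$ are then the rational functions defined by (\ref{P}) and (\ref{gk}).

\begin{lemma}\label{lem2}
Where all $\rho$'s are nonzero, the $\beta_j$ and the functions $\ep^{-1}\log\beta_{I_k}$ are holomorphic in $(\ep,t,v,\rho)$. At $\ep=0$ the following hold.
\begin{itemize}
\item[(a)] The $\beta_j$ of a root $t_j$ is the same as for the set $t$ alone.
\item[(b)] The $\beta_j$ of the member $u_l$ of a string equals $\dfrac{\rho_l\,\psi(\omega^{l-1}v)}{\rho_{l-1}\,\psi(\omega^lv)}$.
\item[(c)] If $\rho=\rho^*$ on the string $I_k$, then $(N^2\ep)^{-1}\log\beta_{I_k}=g_k$.
\end{itemize}
\end{lemma}

\begin{proof}
At $\ep=0$ a complete string $I$ satisfies $f(I,w)=f(w,I)=q_0^N$ for $w\notin I$. This gives (a).

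Let $I=I_k$ and $W=U\setminus I$. By (\ref{betachi}), the $\beta_j$ of $u_l\in I$ is
\begin{equation}
-q^{2s}\,\frac{\chi_W(u_l/p)}{\chi_W(u_l)}\,\frac{Q_I(pu_l)}{Q_I(u_l/p)},\qquad\text{where}\quad Q_I(pu_l)\sim-N\ep\rho_l,\quad Q_I(u_l/p)\sim N\ep\rho_{l-1}. \label{betastring}
\end{equation}
At $\ep=0$ we have $\chi_W(u)=\psi(u)\prod_{j\ne k}(1-u^N/z_j)^{-2}$. This gives (b).

In the product $\beta_I$ the factors internal to $I$ cancel. Since $u_{l+1}/p=u_le^{-\ep\rho_l}$, we have exactly
\[
\beta_I=e^{N(s+N)\ep}\prod_l\frac{\chi_W(u_le^{-\ep\rho_l})}{\chi_W(u_l)} .
\]
The value of $\ep^{-1}\log\beta_I$ at $\ep=0$ is therefore
\[
N(s+N)-\sum_l\rho_l\,\frac{u\psi'(u)}{\psi(u)}\Big|_{u=\omega^lv}+N^2\sum_{j\ne k}\frac{2z_k}{z_k-z_j}.
\]
For $\rho=\rho^*$ the sum over $l$ equals $N^2z_kP'(z_k)/P(z_k)$, and (c) follows.
\end{proof}

\subsection{The string operator}

At $q=q_0$ it is known \cite{Odyssey,Tarasov} that
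\begin{equation}
\prod_{l=0}^{N-1}B(\omega^lv)=0,\qquad \prod_{l=0}^{N-1}C(\omega^lv)=0. \label{vanish}
\end{equation}
One way to see this is as follows. By fusion \cite{KRS}, $B(u)B(pu)$ and $C(u)C(pu)$ are divisible by $\phi(qu)$. Each product in (\ref{vanish}) is thus a polynomial in $v^N$ of degree less than $L$ which, for generic $\xi$, has $L$ distinct zeros.

It follows that $\ep^{-1}\prod_lB(u_l)$ is holomorphic in $(\ep,v,\rho)$. We define
\begin{equation}
\sB(z)=\frac1{\theta N^2\Phi(z)}\lim_{\ep\to0}\frac1\ep\prod_{l=0}^{N-1}B(u_l)\Big|_{\rho=\rho^*(v)},\qquad z=v^N,\quad \theta=q_0^{-N(N-1)/2}. \label{sB}
\end{equation}
Up to normalization this is the creation operator of \cite{Odyssey,Tarasov}. It depends on $t$ through $\rho^*$. Replacing $v$ by $\omega v$ permutes the $u_l$ and multiplies them by a common factor $1+O(\ep)$. By (\ref{vanish}) this does not change the limit. So the $\sB(z)$ are commuting rational functions of $z$, and they are regular at admissible centres.

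We now evaluate $\sB$ at $0$ and $\infty$. At both points $\rho_l^*\to1$. We use (\ref{Bends}) together with
\[
c^N[N]!=q_0^{N(N+1)/2}N^2\ep+O(\ep^2),\qquad \prod_l(-\omega^lv)=-z,\qquad q_0^{NL}=1 .
\]
Comparison with (\ref{gens}) gives
\begin{equation}
\sB(0)=x_0^-,\qquad \lim_{z\to\infty}z\,\sB(z)=-x_1^-. \label{ends}
\end{equation}

\subsection{The action of the generators at the root of unity}

\begin{theorem}\label{th1}
Let $t$ be regular at $q_0$, with $q_0^{L-2R}=1$, and suppose that $\Omega=|t\ra$ is nonzero. Let $a_1,\dots,a_r$ be the zeros of $P$, listed with multiplicity. Then
\begin{equation}
x_k^+\Omega=0,\qquad h_k\Omega=(a_1^k+\dots+a_r^k)\,\Omega\qquad(k\in\mathbb Z).
\end{equation}
On the whole loop algebra module generated by $\Omega$ we have $\sB(z)=X^-(z)$.
\end{theorem}

\begin{proof}
Put $\Psi(Z)=\prod_k\sB(z_k)\,\Omega$. We first prove that, for $m\ge0$,
\begin{align}
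x_0^+\Psi(Z)&=\sum_k\left(g_k+\frac r2-m+1\right)\Psi(Z\setminus z_k),\label{act0}\\
x_{-1}^+\Psi(Z)&=\sum_k\Big(-\frac{P'(z_k)}{P(z_k)}+\sum_{j\ne k}\frac2{z_k-z_j}\Big)\Psi(Z\setminus z_k).\label{act1}
\end{align}
Both sides are rational in $Z$, so we may assume that $(t,Z)$ is admissible. Keep $t$ fixed, take $\rho=\rho^*$ on every string, and apply Lemma \ref{lem1} to $U=t\cup I_1\cup\dots\cup I_m$.

By Lemma \ref{lem2}, every $\beta_j$ is $1+O(\ep)$. The functions $f$ are bounded, because the limits of the elements of $U$ are distinct. Since $q^{2(s+k)}=\omega^ke^{(s+k)\ep}$, equation (\ref{F0}) gives
\[
F_\pm^0=\pm\mu_\pm^N\,N(s+N)\,\ep+O(\ep^2).
\]
Hence $F_I(\mu_\pm)=O(\ep)$ for every $I$.

Suppose that $I$ is none of the strings, and that it meets $i$ of them. Since $|I|=N$, it contains none of them. Each of these $i$ strings therefore has an index $l$ with $u_{l+1}\in I$ and $u_l\notin I$. The corresponding factors $f(u_{l+1},u_l)$ give $\Gamma_I=O(\ep^i)$. The other $m-i$ strings give $|U\setminus I\ra=O(\ep^{m-i})$. Such a term of (\ref{divided}) is $O(\ep^{m+1})$.

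Now let $I=I_k$. For every proper nonempty $J\subset I$ we have $f(J,I\setminus J)=O(\ep)$. Thus only $J=I$ contributes to $F_I(\mu_\pm)-F^0_\pm$ at first order. By Lemma \ref{lem2}(c),
\[
F_I(\mu_\pm)=\mu_\pm^N\,N^2\ep\left(g_k\pm\Big(\frac r2-m+1\Big)\right)+O(\ep^2).
\]
At $\ep=0$ we have $\Gamma_I=q_0^{N(n-N)-NL/2}\Phi(z_k)$, $\mu_+^{2N}=(-1)^{N-1}$ and $\prod_{u\in I}u=(-1)^{N-1}z_k$. Consequently
\[
\Gamma_I\mu_+^N=\theta\,\Phi(z_k),\qquad \frac{\Gamma_I\mu_-^N}{\prod_{u\in I}u}=\frac{\theta\,\Phi(z_k)}{z_k}.
\]
Dividing (\ref{divided}) by $\ep^m\prod_k\theta N^2\Phi(z_k)$ and letting $\ep\to0$, we obtain (\ref{act0}) and (\ref{act1}).

Write $\sB(z)=\sum_{k\ge0}\sB_kz^k$, and let $\V$ be the span of all vectors $\sB_{k_1}\cdots\sB_{k_m}\Omega$. By (\ref{ends})--(\ref{act1}), $\V$ is stable under the generators (\ref{gens}), and so under the loop algebra. The subspace of $\V$ with the largest $S^Z$ is $\mathbb C\Omega$. Therefore $\Omega$ is a highest weight vector.

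Next we compute $h_{-1}=[x_{-1}^+,x_0^-]$ from (\ref{act1}) and $x_0^-\Psi(Z)=\Psi(Z\cup0)$. The result is
\[
h_{-1}\Psi(Z)=-P'(0)\Psi(Z)-2\sum_k\frac{\sB(z_k)-\sB(0)}{z_k}\,\Psi(Z\setminus z_k).
\]
Thus $[h_{-1},\sB_k]=-2\sB_{k+1}$ on $\V$. The operators $x_{-k}^-$ obey the same recursion, and $\sB_0=x_0^-$. Hence $\sB_k=x_{-k}^-$ on $\V$, and $\V$ is the module generated by $\Omega$.

Finally, (\ref{act0}) with $m=1$ reads $x_0^+X^-(z)\Omega=(r-zP'/P)\Omega$. This means that $H(z)\Omega=(r/2-zP'/P)\Omega$. Expansion at $z=0$ and at $z=\infty$ gives the eigenvalues of all $h_k$.
\end{proof}

From now on, currents acting on $\Omega$ are understood as operators on $\V$.

\section{Limits of Bethe states with complete strings}

\begin{theorem}\label{th2}
Let $(t,Z)$ be admissible, let $\Omega=|t\ra$ at $q_0$, and put $U^0=t\cup\{u:u^N\in Z\}$.
\begin{itemize}
\item[(i)] Suppose that $U^0$ is the limit of regular sets $U$ along a sequence $\ep\to0$, $\ep\ne0$. Then $Z$ solves the Gaudin equations (\ref{GE}), and
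\begin{equation}
\lim\ep^{-m}|U\ra=\prod_{k=1}^m\left(\theta N^2\Phi(z_k)\right)\;X^-(z_1)\cdots X^-(z_m)\,\Omega . \label{limit}
\end{equation}
\item[(ii)] Conversely, suppose that $Z$ solves (\ref{GE}), that $\prod_kX^-(z_k)\Omega\neq0$, and that this vector has $S^Z\ge0$, i.e.\ $2m\le r$. Then for all small $\ep\ne0$ there are regular sets $U(\ep)$ with $U(\ep)\to U^0$.
\end{itemize}
\end{theorem}

For $\lambda=0$ and $\xi_j=1$, equations (\ref{GE}) are a rewriting of the equations for the centres derived formally in \cite{FM2}.

\begin{proof}
(i) On each string define $\rho_l$ by (\ref{coord}), with $\ep\rho_l\to0$. The asymptotic relations in (\ref{betastring}) need only $\ep\to0$ and $\ep\rho_l\to0$. The Bethe equations therefore give
\[
\rho_l=\rho_0\,\frac{\psi(\omega^lv)}{\psi(v)}\,(1+o(1)).
\]
Since $\sum_l\rho_l=N$ and $P(z_k)\ne0$, it follows that $\rho\to\rho^*$. The product of the Bethe equations over a string is $\beta_{I_k}=\kappa^{2N}=e^{N^2\lambda\ep}$, so Lemma \ref{lem2}(c) gives $g_k=\lambda$. Equation (\ref{limit}) follows from (\ref{sB}) and Theorem \ref{th1}. If $\Omega=0$, both sides vanish.

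(ii) For small $\ep\ne0$, and near $(t,v,\rho^*)$, the Bethe equations are equivalent to the following $n$ equations in the $n$ coordinates $(t,v,\rho)$:
\begin{equation}
\begin{aligned}
\log(\beta_j/\kappa^2)&=0&&\text{for every root except the member $u_0$ of each string},\\
(N^2\ep)^{-1}\log\beta_{I_k}-\lambda&=0&&\text{for }k=1,\dots,m .
\end{aligned} \label{system}
\end{equation}
By Lemma \ref{lem2} this system is holomorphic at $\ep=0$. There the equations for the string members say that $\rho=\rho^*$. Their Jacobian in $\rho$ is nonzero, since the ratios $\rho_l/\rho_{l-1}$, $1\le l<N$, are local coordinates on the hyperplane $\sum\rho_l=N$. After $\rho$ is eliminated, there remains the \emph{reduced system}: the Bethe equations for $t$ at $q_0$ and the Gaudin equations for $Z$.

An isolated zero of a holomorphic map $\mathbb C^n\to\mathbb C^n$ persists under small perturbations. The resulting sets $U(\ep)$ are regular, because $\ep\rho_l\ne0$. It is therefore enough to show that $(t,Z)$ is an isolated solution of the reduced system.

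Let $(\hat t,\hat Z)$ be a sufficiently close solution, with polynomials $\hat Q$ and $\hat y$. Then $|\hat t\,\ra\ne0$. The transfer matrix has finitely many eigenvalues, so $\hat Q$ and $Q$ solve (\ref{TQ}) with the same $\Lambda$. It follows that
\[
k(u)=\frac{\hat Q(\omega u)Q(u)-\hat Q(u)Q(\omega u)}{\phi(q_0u)}
\]
is invariant under $u\mapsto\omega u$. We have $(\hat Q/Q)(\omega u)-(\hat Q/Q)(u)=k(u)\psi(u)$. Summing over $u,\omega u,\dots,\omega^{N-1}u$ gives $k(u)P(u^N)=0$. Hence $\hat Q/Q$ is a function of $u^N$. A regular set contains no complete string, so $\hat Q=Q$.

In the same way $\prod_kX^-(\hat z_k)\Omega\neq0$, and $\hat Z$ and $Z$ give the same eigenvalue in (\ref{Geig}). By (\ref{zeta}), the functions $z^{-\nu/2}P^{-1/2}y$ and $z^{-\nu/2}P^{-1/2}\hat y$ then both solve
\[
(z\partial_z)^2F=\left(\tfrac14\zeta^2+\tfrac12z\zeta'\right)F .
\]
Their Wronskian is constant, so $z(y\hat y'-y'\hat y)=b\,z^\nu P$ for some $b$. The left-hand side is a polynomial of degree less than $2m$ that vanishes at $0$. If $b\ne0$, then $\nu\ge1$ and $\nu+r<2m$, which contradicts $2m\le r$. Thus $b=0$ and $\hat y=y$.
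\end{proof}

The argument for $\hat Q=Q$ also proves the isolation hypothesis of \cite{D07} for nonzero regular Bethe states in $\mathcal H_0$.

\section{The Gaudin transfer matrix from the fusion hierarchy}

\subsection{The operator identity}

Theorem \ref{th2} requires admissible roots, and the homogeneous chain also has singular ones. We now give a statement that does not refer to Bethe roots. Define the fused transfer matrices by $\tau_0=0$, $\tau_1(u)=\phi(qu)$ and
\begin{equation}
\phi(qp^{k-1}u)\,\tau_{k+1}(u)=\tau(p^ku)\,\tau_k(u)-\phi(qp^ku)\,\tau_{k-1}(u). \label{fusion}
\end{equation}
Up to a shift of $u$ and a normalization, $\tau_k$ is the transfer matrix with a $k$-dimensional auxiliary space. We use only the recursion (\ref{fusion}).

On a sector of $\mathcal H_0$ we have $\tau(0)=\gamma+\gamma^{-1}$, where
\begin{equation}
\gamma^{-2}=e^{N\nu\ep},\qquad \nu=\lambda-s/N .
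\end{equation}
This $\nu$ agrees with (\ref{zeta}). At $u=\ep=0$ we get $\tau_N=\pm N$. Hence the ratio of commuting operators
\begin{equation}
Y(u)=\frac{\tau_{3N}(u)\,\tau_N(p^Nu)}{\tau_N(u)\,\tau_N(p^{2N}u)}
\end{equation}
is holomorphic near $u=\ep=0$. Its Taylor coefficients are polynomials in $\lambda$ and the $\xi_j$.

\begin{theorem}\label{th3}
For all $L$, all $N\ge2$, all nonzero $\xi_j$ and all $\lambda\in\mathbb C$, we have on $\mathcal H_0$
\begin{equation}
Y(u)=3+4N^4\ep^2\,\G(u^N)+O(\ep^3). \label{main}
\end{equation}
\end{theorem}

\begin{corollary}
Suppose that eigenvectors of the family $\tau(u)$ in a sector of $\mathcal H_0$ converge to a nonzero vector along a sequence $\ep\to0$, $\ep\ne0$. Then the limit is an eigenvector of $\G(z)$ for all $z$.
\end{corollary}

Indeed, these vectors are eigenvectors of $(Y(u)-3)/\ep^2$, which converges to $4N^4\G(u^N)$.

\subsection{The case of generic inhomogeneities}

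We shall check (\ref{main}) on a basis, which the next lemma provides.

\begin{lemma}\label{lem3}
Let $\lambda$ be real and irrational, and let $0\le n\le L$ with $q_0^{L-2n}=1$. For almost all $\xi$ there are a sequence $\ep\to0$ and $\binom Ln$ regular sets of size $n$ at each of its points, with the following properties. Each set converges to the configuration $U^0$ of an admissible pair, and the limits (\ref{limit}) form a basis of the sector.
\end{lemma}

\begin{proof}
\emph{Step 1: solutions for $\ep\ne0$.} We use the deformation from $\kappa=0$, as in \cite{TV}. For generic $q$ and $\xi$, each $n$-element subset of $\{q/\xi_1,\dots,q/\xi_L\}$ is a simple solution of the equations $\delta_j=0$, with all $\alpha_j\ne0$. These subsets deform to regular sets for small $\kappa\ne0$. Their polynomials $\Lambda$ are distinct, since the limits $d(u)f(U,u)$ of $\kappa\Lambda(u)$ are distinct.

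The existence of $\binom Ln$ regular sets with distinct $\Lambda$ is a constructible condition on $(q^{1/2},\kappa,\xi)$. It holds on an open set, and therefore wherever a certain nonzero polynomial does not vanish. For generic $\xi$, the restriction of this polynomial to the curve (\ref{path}) is a nontrivial exponential sum in $\ep$, because $\lambda$ is irrational. So the condition holds for all small $\ep\ne0$.

\emph{Step 2: the limits of the roots.} Let $U$ be one of these sets. We construct a second solution of (\ref{TQ}) by the method of \cite{PS}. The function $\chi_U$ has simple poles at $u_j$ and $u_j/p$. By (\ref{betachi}), $\chi_U(u)+\gamma^{-2}\chi_U(pu)$ is regular at $u_j/p$. Let $E_1$ be minus the sum of the principal parts of $\chi_U$ at the $u_j$. Then $\gamma^{-2}E_1(pu)-E_1(u)-\chi_U(u)$ is a polynomial.

Since $\nu$ is irrational, $\gamma^{-2}p^k\ne1$ for $|k|\le L$ and small $\ep\neq0$. We can thus add a polynomial to $E_1$ to obtain a solution of $\gamma^{-2}E(pu)-E(u)=\chi_U(u)$. Let $Q_+$ and $Q_-$ be multiples of the polynomials $Q_U$ and $EQ_U$ whose coefficient vectors have norm $1$. They satisfy
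\begin{equation}
\gamma^{-2}Q_-(pu)Q_+(u)-Q_-(u)Q_+(pu)=b\,\phi(qu),\qquad b\ne0. \label{wr}
\end{equation}
Comparison of degrees gives $\deg Q_-=L-n$.

Pass to a subsequence along which $Q_\pm\to Q_\pm^0\ne0$. Setting $u=0$ in (\ref{wr}) shows that
\[
b/\ep\to b_0=N\nu\,Q_+^0(0)\,Q_-^0(0).
\]
In particular $b\to0$, so $E_0=Q_-^0/Q_+^0$ is a function of $u^N$. Divide (\ref{wr}) by $Q_+(u)Q_+(pu)$, replace $u$ by $p^lu$, multiply by $\gamma^{-2l}$ and sum over $0\le l<N$. The left-hand side telescopes. After division by $N\ep$ the limit is
\begin{equation}
N\nu E_0+uE_0'=\frac{b_0}N\sum_{l=0}^{N-1}\frac{\phi(q_0\omega^lu)}{Q_+^0(\omega^lu)\,Q_+^0(\omega^{l+1}u)}. \label{wr0}
\end{equation}
The left-hand side is nonzero because $\nu$ is irrational. Hence $b_0\ne0$ and $Q^0_\pm(0)\ne0$.

The coefficient of $u^L$ on the left of (\ref{wr}) is $\gamma^{-2}p^{L-n}-p^n=O(\ep)$ times the product of the leading coefficients of $Q_\pm$. Since $b_0\ne0$, these leading coefficients do not tend to zero. Thus no root escapes to $0$ or $\infty$.

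After rescaling to $Q_\pm^0(0)=1$, we can write
\[
Q_+^0(u)=Q(u)\,y(u^N),\qquad Q_-^0(u)=Q(u)\,\tilde y(u^N).
\]
Here $Q,y,\tilde y$ are polynomials with constant term $1$, and the zeros of $Q$ contain no complete string. Call their degrees $R$, $m$ and $r-m$, so that $L=2R+Nr$. Define $\psi$ from $Q$ as in (\ref{P}). Then (\ref{wr0}) and the limit of (\ref{TQ}) say that
\begin{gather}
\frac1N\sum_l\psi(\omega^lu)=y\tilde y+\frac z\nu\,(y\tilde y'-y'\tilde y)=:P(z),\qquad z=u^N,\label{E1}\\
Q(u/\omega)\,Q(\omega u)\left(\psi(u)+\psi(u/\omega)\right)\ \text{ is a polynomial.}\label{E2}
\end{gather}

\emph{Step 3: admissibility.} We count the dimension of the set of all such $(Q,y,\tilde y,\phi)$, of fixed degrees $R$, $m$, $r-m$ and with $\deg\phi\le L$, that satisfy (\ref{E1}) and (\ref{E2}). Equation (\ref{E1}) forces $\phi(0)=1$, so $\phi$ lies in an affine space of dimension $L$.

Fix $Q,y,\tilde y$. The polynomial part of $\psi$, of degree at most $Nr$, and the principal parts of $\psi$ are linear coordinates on the $(L+1)$-dimensional space of all $\phi$. Equation (\ref{E1}) imposes $r+1$ conditions on the polynomial part. Consider an orbit of $u\mapsto\omega u$ that contains zeros of $Q$. Let $\ell$ be the largest order of a zero of $Q(u)Q(\omega u)$ on it.
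\begin{itemize}
\item Equation (\ref{E1}) imposes $\ell$ independent conditions on the principal parts along this orbit.
\item If $\ell=1$, the zeros of $Q$ on the orbit are simple and no two have ratio $\omega$. For each such zero $t_j$, condition (\ref{E2}) relates the residues at $t_j$ and $t_j/\omega$. These relations are independent, and they imply all the conditions on this orbit.
\end{itemize}
So an orbit imposes one condition if it carries a single simple zero of $Q$, and at least two otherwise. Each orbit contributes one parameter to $Q$, while $y$ and $\tilde y$ contribute $r$ parameters.

It follows that every stratum has dimension less than $L$, except the one on which $t_1^N,\dots,t_R^N$ are distinct. That stratum is an affine bundle over an irreducible base, so it is irreducible of dimension $L$. Each of the following conditions defines a nonempty Zariski open subset of it.
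\begin{itemize}
\item The zeros $z_k$ of $y$ are simple, and differ from the $t_j^N$ and from the zeros of $\tilde y$. This is a condition on the base, and it implies $P(z_k)\ne0$.
\item All $\phi(q_0^{\pm1}t_j)$ are nonzero. The residues of $\psi$ at the $t_j$ are free, so this can be achieved. It implies that $t$ is regular.
\item All $\Phi(z_k)$ are nonzero. Given the first condition, this holds at the point $\psi(u)=P(u^N)$ of the fibre.
\end{itemize}
The quadruples that violate one of these conditions form a set of dimension less than $L$. For almost all $\phi$, every limit in Step 2 is therefore admissible. By Theorem \ref{th2}(i), it solves the reduced system.

\emph{Step 4: nondegeneracy.} We claim that, for almost all $\phi$, the reduced system has a nonzero Jacobian in $(t,Z)$ at every admissible solution with $m\le r$. By Sard's theorem it suffices to show that its differential with respect to $\phi$ is surjective. The equations are invariant under scaling of $\phi$, so we may ignore the condition $\phi(0)=1$.

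Varying the residues of $\psi$ changes the $R$ Bethe equations independently. Varying the polynomial part of $\psi$ leaves them unchanged, and adds to $P$ an arbitrary polynomial $P_1$ of degree at most $r$. The $g_k$ are unchanged to first order exactly when $(P_1/P)'$ vanishes on $Z$. By (\ref{GE}), this means that $z^{\nu-1}P_1/y^2$ has no residues on $Z$. Since $\nu$ is irrational, we then have
\[
z^{\nu-1}P_1/y^2=(z^\nu\hat y/y)'
\]
for a polynomial $\hat y$ of degree at most $r-m$. The kernel thus has dimension at most $r-m+1$, and the rank is $m$. This proves the claim.

\emph{Step 5: the basis.} By Step 4, the Jacobian of (\ref{system}) in the coordinates $(t,v,\rho)$ has a nonzero limit. The Jacobian of the change of variables from $(t,v,\rho)$ to $U$ has exact order $\ep^{m(N-1)}$, and $m$ of the equations (\ref{system}) were divided by $\ep$. So the determinant in (\ref{norm}) has exact order $\ep^{m(2-N)}$. The product of the $f$'s in (\ref{norm}) has exact order $\ep^{mN}$. Hence $\ep^{-2m}\la U|U\ra$ has a nonzero limit.

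By (\ref{vanish}), the vectors $\ep^{-m}\la U|$ and $\ep^{-m}|U\ra$ converge. Left and right vectors of different solutions are orthogonal, since their eigenvalues differ. The pairing matrix of the $\binom Ln$ limits is therefore diagonal and invertible, and the limits form a basis.
\end{proof}

\subsection{Proof of Theorem \ref{th3}}

Take $\lambda$ and $\xi$ as in Lemma \ref{lem3}, and let $U$ be one of its regular sets. By (\ref{TQ}), the sequence $\gamma^kQ_U(p^ku)$ solves the recursion (\ref{fusion}) with $\tau$ replaced by $\Lambda$. Reduction of order shows that the eigenvalue of $\tau_k(u)$ on $|U\ra$ is
\[
\gamma^{k-1}Q_U(u)\,Q_U(p^ku)\sum_{l=0}^{k-1}\gamma^{-2l}\chi_U(p^lu).
\]
Put $h=N^2\ep$ and
\[
w(u)=\sum_{l=0}^{N-1}\gamma^{-2l}\chi_U(p^lu),\qquad w_j=e^{\nu jh}\,w(e^{jh/N}u).
\]
The factors $Q_U$ and the remaining powers of $\gamma$ cancel in $Y(u)$, whose eigenvalue is
\begin{equation}
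\frac{w_1(w_0+w_1+w_2)}{w_0w_2}=\frac{w_1}{w_0}+\frac{w_1}{w_2}+\frac{w_1^2}{w_0w_2}. \label{Yeig}
\end{equation}

Fix a small $u\ne0$. Let $x=N\log u$ and $\Theta(x)=\nu x+\log w(e^{x/N})$. Up to a common factor, $w_j=e^{\Theta(x+jh)}$. As $\ep\to0$, $w$ converges to $NP(z)/y(z)^2$, uniformly near $u=0$. Hence the derivatives of $\Theta$ converge, and $\Theta'\to-\zeta$. Taylor expansion of (\ref{Yeig}) gives
\[
3+h^2\left(\Theta'^2-2\Theta''\right)+O(h^3)=3+4h^2\left(\tfrac14\zeta^2+\tfrac12z\zeta'\right)+o(h^2).
\]
By Theorems \ref{th1} and \ref{th2} and by (\ref{Geig}), the last bracket is the eigenvalue of $\G(z)$ on the limit of $\ep^{-m}|U\ra$.

These limits form a basis. So $(Y(u)-3)/h^2\to4\G(u^N)$ along the sequence of Lemma \ref{lem3}. Since $Y$ is holomorphic in $\ep$, this proves (\ref{main}) for irrational $\lambda$ and almost all $\xi$. The Taylor coefficients on both sides are continuous in $\xi$ and polynomial in $\lambda$. Hence (\ref{main}) holds for all $\xi$ and $\lambda$. \qed

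\subsection{Examples}

We take the periodic homogeneous chain, with $\Omega=|0\ra$ and $m=1$. The Gaudin equation is then $zP'(z)=\frac r2P(z)$.

For $q_0=e^{2\pi i/3}$ and $L=6$ we have $P=1-20z+z^2$. Its zeros $10\pm3\sqrt{11}$ are the evaluation parameters found in \cite{D02}. The Gaudin equation is $z^2=1$. The centre $z=-1$ is admissible, and Theorem \ref{th2} applies to it. The centre $z=1$ is a zero of $\Phi=(1-z)^6$, so it is not admissible. The Corollary nevertheless shows that any limit of eigenvectors lying in the two-dimensional space $\V\cap\{S^Z=0\}$ is proportional to $X^-(1)|0\ra$ or to $X^-(-1)|0\ra$.

For the same $q_0$ and $L=12$ we have $P=1-220z+924z^2-220z^3+z^4$. The centres are $\pm1$ and $55\pm12\sqrt{21}$.

The case $q_0=i$ with $L\equiv0\pmod4$ provides an independent check. With $z=u^2$, the Gaudin equation becomes
\[
(1+z)\left((1-iu)^{L-2}+(1+iu)^{L-2}\right)=0 .
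\]
In terms of the momentum, $e^{ik}=-i(1-iu)/(1+iu)$, the second factor vanishes when $e^{ik(L-2)}=1$. This is the coordinate Bethe equation for two magnons of total momentum $\pi$, which is the same for every $\Delta\ne0$.

\section{Discussion}

The loop algebra determines not only the multiplets at $q_0$ but also a commuting family of operators that the limiting eigenvectors must diagonalize. When the $a_i$ are distinct, $\V$ is a tensor product of $r$ two-dimensional evaluation representations \cite{CP}. Let $s_i^\pm$ and $s_i^z$ be the Pauli matrices of these $r$ effective spins. Up to scalars, the residues of $\G(z)$ on $\V$ are
\begin{equation}
G_i=-\frac\lambda2s_i^z+\sum_{j\ne i}\frac{\frac14(a_i+a_j)\,s_i^zs_j^z+a_j\,s_i^+s_j^-+a_i\,s_i^-s_j^+}{a_j-a_i}.
\end{equation}
Thus the evaluation parameters are the sites of a Gaudin magnet, and the string centres are its Bethe roots. This accounts for the difference between the two sets of parameters noted in \cite{FM2}.

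The parameter $\lambda$ also relates two prescriptions for the centres. Those of \cite{FM2} correspond to $\lambda=0$. Those obtained from the $Q$-operator in \cite{MLP} are zeros of $P$. They are the limits, as $\lambda\to\infty$, of the solutions $z_k=a_{i_k}(1-\lambda^{-1}+\cdots)$ of (\ref{GE}).

We have treated only the sectors $q_0^{2S^Z}=1$, where the operators (\ref{gens}) represent the loop algebra. For singular limits of the roots we have proved the Gaudin eigenvector property, but not the product formula (\ref{limit}). Theorems \ref{th1}--\ref{th3} neither assume nor assert that $P$ has simple zeros.

\end{document}
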